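\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mal}{\mathsf{Mal}}
\newcommand{\NU}{\mathsf{NU}}
\newcommand{\Edg}{\mathsf{Edge}}
\newcommand{\Sta}{\mathsf{Star}}
\newcommand{\Cub}{\mathsf{Cube}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\EE}{\mathbb{E}}

\title{\bf WHEN A MATRIX CONDITION BEATS EXHAUSTIVE SEARCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\small
{\bf R\'esum\'e.} Une matrice de variables d\'efinit une propri\'et\'e de cl\^oture pour les relations sur un ensemble fini. Lagerkvist et Wahlstr\"om ont demand\'e lesquelles de ces propri\'et\'es permettent de r\'esoudre les syst\`emes de contraintes exponentiellement plus vite que par recherche exhaustive. Nous r\'epondons pour leurs trois familles principales, les contraintes \'etant donn\'ees par des oracles d'extension. La r\'eponse est positive pour toutes les matrices de quasi-unanimit\'e et d'ar\^ete, et n\'egative pour les matrices cubiques ayant au moins trois lignes. Nous d\'eterminons aussi les matrices minimales qui permettent un gain exponentiel sur le nombre de requ\^etes.

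{\bf Abstract.} A matrix of variables defines a closure property of relations on a finite set. Lagerkvist and Wahlstr\"om asked which of these properties allow systems of constraints to be solved exponentially faster than by exhaustive search. We answer this for their three main families, with constraints given by extension oracles. The answer is positive for all near unanimity and edge matrices, and negative for cube matrices with at least three rows. We also determine the minimal matrices which allow an exponential saving in the number of queries.
}
\end{quote}

\section*{Introduction}

Consider a matrix
$$M=\left[\begin{array}{ccc|c}
x_{11} & \cdots & x_{1\ell} & x\\
\vdots & & \vdots & \vdots\\
x_{k1} & \cdots & x_{k\ell} & x\end{array}\right]$$
in which every $x_{ij}$ is one of two variables $x$ and~$y$. Its rows can be read as equations $p(x_{i1},\dots,x_{i\ell})=x$ on an operation~$p$. As in the theory of matrix conditions initiated in~\cite{Janelidze}, one can also dispense with $p$ and read $M$ as a closure rule for a relation $R\subseteq D^n$ on a set $D$ with $d\geqslant 2$ elements. Cut the $n$ coordinates into $k$ blocks and, in the $i$-th row, replace $x$ and $y$ by two tuples indexed by the $i$-th block. If the right column belongs to $R$ whenever all left columns do, we call $R$ \emph{$M$-invariant}.

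Let $\CSP(M)$ be the problem of finding a tuple in the intersection of several $M$-invariant relations. Each relation is given by an \emph{extension oracle}, which tells whether a partial tuple extends to one of its elements. Exhaustive search takes time $O^*(d^n)$, where $O^*$ hides polynomial factors. An algorithm is called \emph{improved} if it takes time $O^*(c^n)$ for some $c<d$.

The basic example is the Mal'tsev matrix
$$\Mal=\left[\begin{array}{ccc|c}
y & y & x & x\\
y & x & y & x\end{array}\right].$$
The problem $\CSP(\Mal)$ contains Subset Sum, and the meet-in-the-middle method of~\cite{HS} extends to an algorithm for it with running time $O^*(d^{n/2})$.

This extension is due to Lagerkvist and Wahlstr\"om~\cite{LW}, who work in the language of partial polymorphisms and ask which matrices admit improved algorithms. They show that a Boolean constraint language which is closed under negation of arguments, and obeys no non-vacuous rule of this kind, defines clauses of every length. Under the Strong Exponential Time Hypothesis~\cite{IP}, a matrix condition is therefore necessary for an improved algorithm. They conjecture that it is also sufficient, for a weaker, non-uniform notion of algorithm. The least restrictive conditions come from the \emph{minimal} matrices. Three families of these are singled out in~\cite{LW}: the near unanimity matrices~$\NU_k$, the edge matrices $\Edg_k$ and the cube (or universal) matrices~$\Cub_k$. Improved algorithms are given there for $\Edg_2=\Cub_2=\Mal$, for $\NU_3$, and for symmetric Boolean $\Edg_3$-invariant relations. For $\NU_k$ with $k\geqslant4$, there is a local search algorithm whose analysis assumes the sunflower conjecture of~\cite{ER}. To our knowledge, the question has remained open for $\Edg_k$ and $\Cub_k$ for every $k\geqslant 3$.

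We settle it for all three families. For every $k$ and~$d$, we solve $\CSP(\Edg_k)$, and with it $\CSP(\NU_k)$, by a randomized algorithm in time
$$O^*\Bigl(\Bigl(d-\frac{1}{3200k^2}\Bigr)^{n}\Bigr).$$
On the other hand, for $k\geqslant 3$, every algorithm for $\CSP(\Cub_k)$ needs at least $d^{n-1}/(3n)$ queries. More generally, a minimal matrix allows an exponential saving in the number of queries exactly when it is contained in a star matrix~$\Sta_k$. None of these results depends on an unproved hypothesis. They contrast with the situation for total operations, where edge, star and cube terms are equivalent~\cite{BIMMVW} and all lead to polynomial-time algorithms~\cite{IMMVW}.

Theorem~\ref{theorem edge} uses a criterion from the work of Hoefnagel and Jacqmin~\cite{HJ}. They prove that a simple matrix implies the Mal'tsev property precisely when it has two rows on which no left column coincides with the right column. Building on~\cite{Oprsal}, they also match such conditions on rows with the behaviour of one test relation, a Boolean cube with a vertex removed. The first two rows of $\Edg_k$ miss their criterion because of $k-2$ columns, each of which contains the only $y$ of some other row. We show that such columns can be deleted. Either a solution can be decoded with an exponential advantage, in the spirit of Paturi, Pudl\'ak and Zane~\cite{PPZ}, or it lies in a large slice of $D^n$ on which the smaller matrix holds. For the lower bounds, we use another test relation, a hyperplane with a point added, and again translate its invariance into a condition on rows.

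Two cases are not settled here. First, for $\Sta_k$ with $k\geqslant 3$, we save queries but do not know how to save time; every other minimal matrix is either decided or reduced to these. Second, our lower bounds concern oracles only. Our algorithms apply also to relations given as lists of tuples, so they prove the conjecture of~\cite{LW} for all languages invariant under an edge matrix. For cube matrices, its non-uniform form remains open.

Section~\ref{section preliminaries} fixes the notation and recalls the criterion of~\cite{HJ} and the algorithm for~$\Mal$. Section~\ref{section main results} has two parts. The first shows how to delete rows and columns (Theorem~\ref{theorem pendant}) and derives the algorithm for edge matrices (Theorem~\ref{theorem edge}). The second classifies the minimal matrices by query complexity (Theorem~\ref{theorem minimal}).

\section{Preliminaries}\label{section preliminaries}

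Throughout, $D=\{0,\dots,d-1\}$ with $d\geqslant 2$ is fixed, $[k]$ stands for $\{1,\dots,k\}$, and $V=[n]$ is the set of coordinates. A \emph{partial tuple} is an element of $D^U$ for some $U\subseteq V$. For $X\subseteq V$ and an integer~$v$, we write $X^{<v}=\{w\in X\mid w<v\}$.

\subsection*{Matrices and invariant relations}

We record a left column of a matrix with $k\geqslant1$ rows as the set of rows in which it has the entry~$y$. Order and repetition of columns play no role, so a \emph{matrix} is simply a set $M$ of subsets of~$[k]$, which we call its \emph{columns}.

Two tuples $t,t'\in D^V$ and pairwise disjoint, possibly empty, \emph{blocks} $B_1,\dots,B_k\subseteq V$ determine a \emph{box}. For $S\subseteq[k]$, its \emph{corner} $t_S$ is the tuple which agrees with $t'$ on $\bigcup_{i\in S}B_i$ and with $t$ elsewhere. A relation $R\subseteq D^V$ is \emph{$M$-invariant} if every box satisfies
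$$\{t_S\mid S\in M\}\subseteq R\quad\Longrightarrow\quad t\in R.$$
When the equations given by the rows do not contradict each other, they define a partial operation on~$D$, and $M$-invariance means that this operation preserves~$R$. For $d=2$, these are the partial self-dual idempotent operations of~\cite{LW}.

If $M\subseteq M'$ have the same rows, then $M$-invariance implies $M'$-invariance. For a non-empty set $W$ of rows, it also implies invariance under the \emph{restriction} $\{S\cap W\mid S\in M\}$, as one sees by taking $B_i=\emptyset$ for $i\notin W$. If $\emptyset\in M$, the condition is vacuous. We call $M$ \emph{minimal} if $\emptyset\notin M$ and $\{i\}\in M$ for all $i\in[k]$. Thus a minimal matrix is not vacuous, but acquires an empty column when any row is removed. Every non-empty matrix without an empty column has a minimal restriction: take for $W$ a smallest set of rows meeting all columns.

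\subsection*{Examples}

\begin{example}
For $k\geqslant 2$, the smallest and the largest minimal matrices are
$$\NU_k=\{\{1\},\dots,\{k\}\}\qquad\text{and}\qquad\Cub_k=\{S\subseteq[k]\mid S\neq\emptyset\}.$$
A relation depending on fewer than $k$ coordinates is $\NU_k$-invariant, since some block avoids these coordinates.
\end{example}

\begin{example}
We have $\Mal=\Cub_2$. For any maps $f_v$ from $D$ to an abelian group, the relation defined by $\sum_{v\in V}f_v(t(v))=0$ is $\Mal$-invariant.
\end{example}

\begin{example}
The matrices of the edge and star terms of~\cite{BIMMVW} are
$$\Edg_k=\NU_k\cup\{\{1,2\}\}\qquad\text{and}\qquad\Sta_k=\NU_k\cup\{\{1,2\},\dots,\{1,k\}\}.$$
All $\NU_k$-invariant and all $\Mal$-invariant relations are $\Edg_k$-invariant. So is every relation preserved by some total $k$-edge operation on~$D$. In an instance of $\CSP(\Edg_k)$, this operation may vary from one constraint to the next, or may not exist at all.
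\end{example}

\subsection*{The criterion on rows}

The following is the counterpart for invariant relations of Proposition~2.1 and Theorem~2.3 of~\cite{HJ}. The link between cube matrices and clauses also appears in~\cite{LW}.

\begin{proposition}\label{proposition rows}
For a matrix $M$ and an integer $r\geqslant2$, the following conditions are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every $M$-invariant relation is $\Cub_r$-invariant.
\item The relation $\{0,1\}^r\setminus\{(0,\dots,0)\}$ is not $M$-invariant.
\item Some set of at most $r$ rows meets every column of~$M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The relation in (b) is not $\Cub_r$-invariant, so (a) implies~(b). In a box witnessing~(b), at most $r$ blocks are non-empty, and $t_S\neq t$ for each $S\in M$. The rows of the non-empty blocks thus witness~(c).

Finally, suppose that the distinct rows $i_1,\dots,i_q$, with $q\leqslant r$, meet every column. Let $R$ be $M$-invariant and take a box with blocks $B_1,\dots,B_r$ such that $t_S\in R$ for all $S\neq\emptyset$. Attach $B_1,\dots,B_q$ to the rows $i_1,\dots,i_q$ of~$M$, and the empty block to its other rows. Every column of $M$ then gives a corner in~$R$. Hence $t\in R$, which proves~(a).
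\end{proof}

\subsection*{The algorithm in the Mal'tsev case}

An \emph{instance} of $\CSP(M)$ consists of $M$-invariant relations $R_1,\dots,R_m\subseteq D^V$. Its \emph{solutions} are the elements of $R_1\cap\dots\cap R_m$. A \emph{query} asks whether a given partial tuple extends to an element of a given~$R_i$. A partial tuple is \emph{consistent} if it extends to an element of $R_i$ for each~$i$. The extensions may differ from one $i$ to another, so consistency can be tested with $m$ queries. A consistent total tuple is a solution.

A randomized algorithm \emph{solves} $\CSP(M)$ if it outputs only solutions, and outputs one with probability at least $2/3$ whenever there is one. The notation $O^*$ hides factors polynomial in $n$ and~$m$, for fixed $M$ and~$d$. We allow coins of fixed biases; the ones we use can be simulated by fair coins in the standard way. If a constraint is given as a list of tuples on some of the coordinates, a query is answered by reading the list. All our upper bounds therefore hold for that representation too, up to a factor polynomial in the input size.

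\begin{proposition}[\cite{LW}]\label{proposition Maltsev}
The problem $\CSP(\Mal)$ can be solved in time $O^*(d^{n/2})$.
\end{proposition}

\begin{proof}
Split $V$ into sets $A$ and $B$ of size at most $\lceil n/2\rceil$, and view $R_i$ as a bipartite graph between $D^A$ and~$D^B$. By $\Mal$-invariance, its non-trivial connected components are complete bipartite. For a consistent $a\in D^A$, let $\lambda_i(a)$ be its lexicographically least neighbour. For a consistent $b\in D^B$, let $\mu_i(b)=\lambda_i(a)$, where $a$ is any neighbour of~$b$. Both are found with $O(n)$ queries by fixing one coordinate at a time. Now $(a,b)\in R_i$ if and only if $\lambda_i(a)=\mu_i(b)$. It remains to sort the vectors $(\lambda_i(a))_{i\in[m]}$ and $(\mu_i(b))_{i\in[m]}$ and look for a match.
\end{proof}

\section{Main results}\label{section main results}

\subsection*{Results for edge matrices}

We call a row of $M$ \emph{pendant} if it belongs to exactly one column. Let $Q$ be a set of pendant rows which is not the set of all rows. We write $M-Q$ for the matrix whose rows are those outside $Q$ and whose columns are the columns of $M$ disjoint from~$Q$. For instance,
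$$\Edg_k-\{3,\dots,k\}=\Mal.$$
Every $(M-Q)$-invariant relation is $M$-invariant, since one may ignore the blocks attached to~$Q$. We are going to prove the converse on suitable slices.

Let $I\subseteq V$ and let $t$ be a tuple defined at least on $V\setminus I$. The \emph{slice} $R[t,I]$ of a relation $R$ is the set of all $a\in D^I$ which, completed by $t$ outside~$I$, belong to~$R$. A query to a slice is a query to~$R$.

Now fix an instance. Let $I$ and $C$ be disjoint subsets of~$V$, and let $t$ be defined at least on $V\setminus(I\cup C)$. We say that \emph{$C$ repairs $I$ at~$t$} if, for every $a\in D^I$, the partial tuple on $V\setminus C$ which equals $a$ on $I$ and $t$ elsewhere is consistent. Three facts follow directly from this definition.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R test} The condition depends only on the values of $t$ outside $I\cup C$, and can be tested in time $O^*(d^{|I|})$.
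\item\label{R monotone} It remains true when $C$ is enlarged within $V\setminus I$.
\item\label{R step} For $v\notin I\cup C$, the set $C$ repairs $I\cup\{v\}$ at $t$ if and only if it repairs $I$ at each of the $d$ tuples obtained from $t$ by choosing the value at~$v$.
\end{enumerate}

\begin{proposition}\label{proposition slices}
Let $Q=[K]$ be a set of pendant rows of a matrix $M$ with more than $K$ rows. Consider an instance $R_1,\dots,R_m$ of $\CSP(M)$, a tuple $s\in D^V$ and pairwise disjoint sets $I,C_1,\dots,C_K\subseteq V$. If every $C_j$ repairs $I$ at~$s$, then every slice $R_i[s,I]$ is $(M-Q)$-invariant.
\end{proposition}

\begin{proof}
Let $R$ be one of the relations. Take a box in~$D^I$, given by tuples $a,a'$ and blocks $B_j\subseteq I$ for the rows $j\notin Q$, such that $a_S\in R[s,I]$ for all $S\in M-Q$. Let $t\in D^V$ equal $a$ on $I$ and $s$ elsewhere. We must show that $t\in R$.

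For each column $S\in M$ meeting~$Q$, choose a row $j(S)\in S\cap Q$. This row is pendant, so it lies in no other column. As $C_{j(S)}$ repairs $I$ at~$s$, there is $r^S\in R$ which agrees with $a_{S\setminus Q}$ on $I$ and with $s$ outside $I\cup C_{j(S)}$. Put $B_{j(S)}=C_{j(S)}$, and attach the empty block to the remaining rows of~$Q$. Let $t'\in D^V$ agree with $a'$ on $I$ and with $r^S$ on each~$C_{j(S)}$.

This defines a box in~$D^V$. If $S\in M$ meets~$Q$, then $j(S)$ is the only row of $S\cap Q$ whose block can be non-empty, and so $t_S=r^S\in R$. If $S\in M$ does not meet~$Q$, then $t_S$ is $a_S$ completed by~$s$, which is also in~$R$. By $M$-invariance, $t\in R$.
\end{proof}

To use this proposition, we build the set $I$ greedily around an unknown solution~$s$. If few coordinates are refused, then $I$ is large and cheap to guess. If a coordinate $v$ is refused, then by~\ref{R step} some value at $v$ fails a test which the value $s(v)$ passes. Many refusals thus make $s$ easier to guess. The next proof balances these two cases.

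\begin{proposition}\label{proposition algorithm}
Let $Q$ be a set of $K\geqslant1$ pendant rows of a matrix $M$ with more than $K$ rows. Suppose that $\CSP(M-Q)$ can be solved in time $O^*((de^{-\gamma})^n)$, where $0<\gamma\leqslant\ln d$. Let $0<\theta\leqslant1/2$ satisfy
\begin{equation}\label{equ theta}
(1-\theta)\gamma+\ln(1-\theta)+\theta\ln\theta\geqslant\gamma/2,
\end{equation}
and put
$$\delta=\frac{\theta}{4K^2d\ln(2d)}.$$
Then $\CSP(M)$ can be solved in time $O^*((de^{-\delta\gamma/2})^n)$.
\end{proposition}

\begin{proof}
We may assume that $Q=[K]$. By a \emph{random partition}, we mean a partition of $V$ into sets $P,C_1,\dots,C_K$ in which each coordinate is independently placed in $P$ with probability~$\delta$, and in each $C_j$ with probability $(1-\delta)/K$.

\medskip\noindent
\emph{The procedures.} For $j\in[K]$, procedure $\mathrm{A}_j$ is as follows.
\begin{enumerate}[label=\arabic*.]
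\item Draw a random partition and a uniformly random subset $J\subseteq P$. Continue with probability $d^{-|J|}$, and otherwise stop.
\item For each $v\notin C_j$, draw $t(v)$ uniformly from~$D$.
\item Go through the coordinates $v\in C_j$ in \emph{decreasing} order. When $v$ is reached, $t$ is defined outside $C_j^{<v}\cup\{v\}$. Compute the set $L_v$ of those values for $t(v)$ with which $C_j^{<v}$ repairs $J^{<v}$ at~$t$. Stop if $L_v$ is empty, and otherwise draw $t(v)$ uniformly from~$L_v$.
\item Output $t$ if it is a solution.
\end{enumerate}
Procedure B is as follows.
\begin{enumerate}[label=\arabic*.]
\item Draw a random partition, and form $J\subseteq P$ by keeping each element independently with probability $1-\theta$. Continue with probability $(de^{-\gamma})^{-|J|}$, and otherwise stop.
\item For each $v\notin J$, draw $t(v)$ uniformly from~$D$.
\item Run the algorithm for $\CSP(M-Q)$ on the slices $R_i[t,J]$. These need not be $(M-Q)$-invariant, so interrupt it if it exceeds its time bound for $|J|$ coordinates.
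\item If its answer completes $t$ to a solution, output that solution.
\end{enumerate}
The third step costs $O^*(d^{|J|})$ in~$\mathrm{A}_j$, by~\ref{R test}, and $O^*((de^{-\gamma})^{|J|})$ in~B. In view of the first step, all these procedures have polynomial expected running time. We claim that, if the instance has a solution, then one of them outputs a solution with probability at least
$$p=\tfrac23\,d^{-n}e^{\delta\gamma n/2}.$$

\medskip\noindent
\emph{The greedy set.} Fix a solution~$s$. To each partition we associate a set $I\subseteq P$, which is used only in the analysis. Suppose that $I^{<v}$ has been defined. Call $v$ \emph{$j$-rigid} if $C_j^{<v}$ does not repair $I^{<v}\cup\{v\}$ at~$s$, and \emph{rigid} if it is $j$-rigid for some $j\in[K]$. We put $v$ in $I$ if and only if $v\in P$ and $v$ is not rigid. Then
\begin{equation}\label{equ invariant}
C_j^{<v}\text{ repairs }I^{<v}\text{ at }s\qquad\text{for all }j\in[K]\text{ and }v\in[n+1].
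\end{equation}
Indeed, for $v=1$ this says that $s$ is a solution. The step from $v$ to $v+1$ follows from the definition of rigidity if $v\in I$, and from~\ref{R monotone} if $v\notin I$.

Let $\beta$ be the expected number of rigid coordinates, and let $Z_j$ be the number of $j$-rigid coordinates lying in~$C_j$. Whether $v$ is $j$-rigid depends only on the placement of the coordinates $1,\dots,v-1$. It is therefore independent of the placement of~$v$. Summing over~$v$, we get
\begin{equation}\label{equ expectations}
\EE|P|=\delta n,\qquad\EE|P\setminus I|=\delta\beta,\qquad\sum_{j=1}^K\EE Z_j\geqslant\frac{(1-\delta)\beta}{K}.
\end{equation}

\medskip\noindent
\emph{First case: $\beta\geqslant\theta n$.} Since $\delta\leqslant1/2$, there is by~(\ref{equ expectations}) an index $j$ with
$$\EE Z_j\geqslant\frac{\theta n}{2K^2}=2d\delta n\ln(2d).$$
Run $\mathrm{A}_j$ and condition on the partition. With probability $2^{-|P|}d^{-|I|}\geqslant(2d)^{-|P|}$, the procedure chooses $J=I$ and continues. Suppose that it does, and that all values drawn before reaching some $v\in C_j$ agree with~$s$. Then $s(v)\in L_v$ by~(\ref{equ invariant}). Moreover, if $v$ is $j$-rigid, then $|L_v|\leqslant d-1$ by~\ref{R step}. The conditional probability of producing $s$ is thus at least
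$$(2d)^{-|P|}\,d^{-n}\Bigl(\frac{d}{d-1}\Bigr)^{Z_j}\geqslant d^{-n}\exp\Bigl(\frac{Z_j}{d}-|P|\ln(2d)\Bigr).$$
The argument of the exponential has expectation at least $\delta n\ln(2d)$, which exceeds $\delta\gamma n/2$. By Jensen's inequality, $\mathrm{A}_j$ succeeds with probability at least~$p$.

\medskip\noindent
\emph{Second case: $\beta<\theta n$.} Run B and condition on the partition. With probability
$$(1-\theta)^{|I|}\,\theta^{|P\setminus I|}\cdot(de^{-\gamma})^{-|I|}\cdot d^{-(n-|I|)},$$
it reaches its third step with $J=I$ and with $t$ equal to $s$ outside~$I$. By~(\ref{equ invariant}) for $v=n+1$ and Proposition~\ref{proposition slices}, the slices then form an instance of $\CSP(M-Q)$. The restriction of $s$ to $I$ is a solution of it. The conditional probability of success is thus at least
$$\tfrac23\,d^{-n}\exp\bigl(\gamma|I|+|I|\ln(1-\theta)+|P\setminus I|\ln\theta\bigr).$$
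By~(\ref{equ expectations}), we have $\EE|P\setminus I|\leqslant\theta\delta n$ and $(1-\theta)\delta n\leqslant\EE|I|\leqslant\delta n$. Together with~(\ref{equ theta}), this shows that the argument of the exponential has expectation at least $\delta\gamma n/2$. By Jensen's inequality, B succeeds with probability at least~$p$. This proves the claim.

\medskip\noindent
\emph{Repetition.} Let a \emph{round} consist of one run of each of $\mathrm{A}_1,\dots,\mathrm{A}_K$ and~B, and let $\tau$ be a polynomial bound on its expected running time. Perform $N=\lceil2/p\rceil$ independent rounds, and give up after $6N\tau$ steps. By the claim and Markov's inequality, the probability of failing on an instance with a solution is at most $e^{-2}+1/6<1/3$. The running time is $O^*(1/p)$, as required.
\end{proof}

\begin{theorem}\label{theorem pendant}
Let $Q$ be a set of pendant rows of a matrix~$M$, and suppose that $Q$ does not contain all rows. The following conditions are equivalent:
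\begin{enumerate}[label=(\alph*)]
\item $\CSP(M)$ has an improved algorithm.
\item $\CSP(M-Q)$ has an improved algorithm.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $Q\neq\emptyset$. Every instance of $\CSP(M-Q)$ is an instance of $\CSP(M)$, so (a) implies~(b). The converse follows from Proposition~\ref{proposition algorithm}, because the left side of~(\ref{equ theta}) tends to $\gamma$ as $\theta$ tends to~$0$.
\end{proof}

We can now relax the two-row criterion of~\cite{HJ} by exempting the columns which contain a pendant row.

\begin{theorem}\label{theorem edge}
Let $M$ be a matrix with $k$ rows. Suppose that there are rows $i$ and~$i'$, possibly equal, such that every column contains $i$, $i'$ or a pendant row. Then $\CSP(M)$ can be solved in time
$$O^*\Bigl(\Bigl(d-\frac1{3200k^2}\Bigr)^{n}\Bigr).$$
In particular, this holds for $M=\Edg_k$ and $M=\NU_k$, for every $k\geqslant2$.
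\end{theorem}

\begin{proof}
Let $Q$ be the set of pendant rows other than $i$ and~$i'$. Every column of $M-Q$ contains $i$ or~$i'$. By Proposition~\ref{proposition rows} with $r=2$, every $(M-Q)$-invariant relation is $\Mal$-invariant. So Proposition~\ref{proposition Maltsev} solves $\CSP(M-Q)$ in time $O^*(d^{n/2})$. If $Q$ is empty, we are done.

Otherwise, we apply Proposition~\ref{proposition algorithm} with $\gamma=\frac12\ln d$ and $\theta=1/50$. Inequality~(\ref{equ theta}) holds since $\gamma>1/3$ and $\ln(1-\theta)+\theta\ln\theta>-1/10$. From $K\leqslant k$ and $\ln(2d)\leqslant2\ln d$, we get
$$\frac{\delta\gamma}{2}=\frac{\ln d}{800K^2d\ln(2d)}\geqslant\frac{1}{1600k^2d}.$$
The stated bound follows from $e^{-z}\leqslant1-z/2$ for $0\leqslant z\leqslant1$. For $\Edg_k$ and~$\NU_k$, take $i=1$ and $i'=2$.
\end{proof}

For Boolean near unanimity constraints, the dependence on $k$ can be brought to the order obtained in~\cite{PPZ} for clauses of length~$k$. We use their algorithm, with queries in place of unit clauses, and the following inequality from the same paper. If $X\subseteq\{0,1\}^n$ is non-empty and $\deg s$ denotes the number of elements of $X$ at Hamming distance $1$ from~$s$, then
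\begin{equation}\label{equ PPZ}
\sum_{s\in X}2^{-\deg s}\geqslant1.
\end{equation}

\begin{proposition}
For $d=2$ and $k\geqslant2$, the problem $\CSP(\NU_k)$ can be solved in time $O^*(2^{(1-1/(4k))n})$.
\end{proposition}

\begin{proof}
Go through the coordinates in uniformly random order. Give each a value drawn uniformly from those which keep the partial tuple consistent, and stop if there is none. For the analysis, we generate the order by independent uniform labels $\pi(v)\in[0,1]$, the largest label coming first.

Let $X$ be the set of solutions and let $s\in X$. Let $v$ be one of the $n-\deg s$ coordinates for which the tuple~$s^v$, obtained by changing $s$ at~$v$, violates some~$R_i$. Call $C\subseteq V\setminus\{v\}$ \emph{sufficient} if $s^v$ can be changed inside $C$ into an element of~$R_i$. By $\NU_k$-invariance, there are no $k$ pairwise disjoint sufficient sets. Condition on $\pi(v)=z$ with $z\leqslant1/(2k)$. The $2k$ sets
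$$\{w\neq v\mid (j-1)z\leqslant\pi(w)<jz\},\qquad j\in[2k],$$
are disjoint and identically distributed. Hence the first is sufficient with probability less than~$1/2$. This first set consists of the coordinates coming after~$v$. When it is not sufficient and all earlier values agree with~$s$, the only consistent value at $v$ is~$s(v)$.

So each of these $n-\deg s$ coordinates is forced on the way to $s$ with probability at least $1/(4k)$. By Jensen's inequality, $s$ is produced with probability at least
$$2^{-n+(n-\deg s)/(4k)}\geqslant2^{-n+n/(4k)}\,2^{-\deg s}.$$
Summing over $X$ and using~(\ref{equ PPZ}), we see that $O(2^{n-n/(4k)})$ repetitions suffice.
\end{proof}

\subsection*{Results for minimal matrices}

We turn to the number of queries. For $t\in D^V$, let $|t|=\sum_{v\in V}t(v)$, computed in the integers, and put $H_h=\{t\in D^V\mid |t|=h\}$. By a \emph{test relation}, we mean a relation of any arity which has the form $H_h$, or the form $H_h\cup\{z\}$ with $z\in H_{h+1}$. These relations take over the role of the cube with a vertex removed in Proposition~\ref{proposition rows}.

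\begin{theorem}\label{theorem minimal}
For a minimal matrix $M$ with $k\geqslant2$ rows, the following conditions are equivalent:
\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{minimal decide} For some $c<d$, a randomized algorithm decides whether an instance of $\CSP(M)$ has a solution, with $O^*(c^n)$ queries and error probability at most~$1/3$.
\item\label{minimal learn} A deterministic algorithm determines any $M$-invariant relation $R\subseteq D^n$ completely, with $O^*(d^{(1-1/(2k-1))n})$ queries.
\item\label{minimal test} Some test relation is not $M$-invariant.
\item\label{minimal star} There is a row $i$ such that every column of $M$ is a singleton or a pair containing~$i$. In other words, $M\subseteq\Sta_k$ up to a permutation of the rows.
\end{enumerate}
If these conditions fail, then deciding $\CSP(M)$ with error probability at most $1/3$ requires at least $d^{n-1}/(3n)$ queries, even for $m=2$.
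\end{theorem}

\begin{proof}
The implication \ref{minimal learn}$\Rightarrow$\ref{minimal decide} is clear.

We prove \ref{minimal decide}$\Rightarrow$\ref{minimal test} by deriving the lower bound from the negation of~\ref{minimal test}. So suppose that all test relations are $M$-invariant. Choose $h\geqslant0$ with
$$|H_{h+1}|\geqslant\frac{d^n-1}{(d-1)n}\geqslant\frac{d^{n-1}}{n}.$$
The instance $(H_h,H_{h+1})$ has no solution. For each $z\in H_{h+1}$, the instance $(H_h\cup\{z\},H_{h+1})$ has the solution~$z$. A query $u\in D^U$ receives different answers in these two instances only if $z$ extends $u$ and no element of $H_h$ does. In that case $z$ vanishes outside~$U$, since otherwise we could lower one of its entries outside $U$ by~$1$ and obtain an extension of $u$ in~$H_h$. Each query therefore detects at most one~$z$.

Consider an algorithm making at most $q$ queries, and fix its random choices. For all but at most $q$ values of~$z$, it runs on the second instance exactly as on the first. For uniformly random~$z$, its acceptance probabilities on the two instances thus differ by at most $q/|H_{h+1}|$. They must differ by at least~$1/3$, and so $q\geqslant d^{n-1}/(3n)$.

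For \ref{minimal test}$\Rightarrow$\ref{minimal star}, let $R$ be a test relation built on~$H_h$, and take a box with $t_S\in R$ for all $S\in M$ and $t\notin R$. Since $M$ is minimal, we have $t_{\{i\}}\neq t$ for every row~$i$. Thus $t$ and $t'$ differ on every block, and the $2^k$ corners are pairwise distinct. Put $\psi(S)=|t_S|-h$. There are integers $\alpha,b_1,\dots,b_k$ such that
$$\psi(S)=\alpha+\sum_{i\in S}b_i\qquad\text{for all }S\subseteq[k],$$
and $\alpha\neq0$ because $t\notin H_h$. At most one corner is equal to the added point. So $\psi$ vanishes on~$M$, except possibly at one column, where its value is~$1$. There are two cases.
\begin{itemize}
\item Suppose that $\psi$ vanishes on all singletons. Then $\psi(S)=\alpha(1-|S|)$ for all~$S$, and this is non-zero when $|S|\geqslant2$. Hence at most one column $S$ is not a singleton. Such a column satisfies $\alpha(1-|S|)=1$, which forces $|S|=2$.
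\item Suppose that $\psi(\{i\})=1$ for some~$i$. Then $b_j=-\alpha$ for all $j\neq i$. Let $S\in M$ have at least two elements, so that $\psi(S)=0$. If $i\notin S$, then $\psi(S)=\alpha(1-|S|)\neq0$, which is impossible. So $i\in S$ and $0=\psi(S)=1-\alpha(|S|-1)$, which forces $|S|=2$.
\end{itemize}
In both cases, \ref{minimal star} holds.

For \ref{minimal star}$\Rightarrow$\ref{minimal learn}, we may assume that $R$ is $\Sta_k$-invariant. Put $b=\lfloor n/(2k-1)\rfloor$, choose disjoint sets $B_2,\dots,B_k\subseteq V$ of size~$b$, and let $B_1$ be the set of remaining coordinates. For $j\geqslant2$ and $t\in D^V$, let $\rho_j(t)$ be the lexicographically least element of the slice $R[t,B_j]$, if this slice is non-empty. It depends only on the values of $t$ outside~$B_j$. The partial functions $\rho_2,\dots,\rho_k$ can therefore be determined with $O^*(d^{n-b})$ queries.

If some $\rho_j(t)$ is undefined, then $t\notin R$. For any other~$t$, define its \emph{type} to be the list
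$$\bigl(t|_{B_2},\dots,t|_{B_k},\rho_2(t),\dots,\rho_k(t)\bigr).$$
We claim that membership in $R$ depends only on the type. Let $t$ and $u$ have the same type, with $u\in R$. Consider the box with blocks $B_1,\dots,B_k$ given by $t$ and by the tuple $t'$ which equals $u$ on $B_1$ and $\rho_j(t)=\rho_j(u)$ on $B_j$ for $j\geqslant2$. Then $t_{\{1\}}=u\in R$. For $j\geqslant2$, we have $t_{\{j\}}\in R$ by the definition of $\rho_j(t)$, and $t_{\{1,j\}}\in R$ by the definition of~$\rho_j(u)$. By $\Sta_k$-invariance, $t\in R$, as claimed.

There are at most $d^{2(k-1)b}\leqslant d^{n-b}$ types. One further query for each type which occurs determines~$R$.
\end{proof}

We single out the answer for the three families of~\cite{LW}.

\begin{corollary}
Let $k\geqslant2$. The problems $\CSP(\NU_k)$ and $\CSP(\Edg_k)$ have improved algorithms. The problem $\CSP(\Cub_k)$ has an improved algorithm if and only if $k=2$.
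\end{corollary}

\begin{proof}
The positive statements follow from Theorem~\ref{theorem edge}, as $\Cub_2=\Edg_2$. For $k\geqslant3$, the matrix $\Cub_k$ has a column with three elements, so it fails condition~\ref{minimal star} of Theorem~\ref{theorem minimal}.
\end{proof}

\begin{remark}
The oracles in the lower bound are easy to evaluate. Let $d=2$ and let $\varphi$ be a Boolean circuit with at most one satisfying assignment. The above proof shows that a query to $H_h\cup\{z\in H_{h+1}\mid\varphi(z)=1\}$ can be answered with at most one evaluation of~$\varphi$. By trying all values of~$h$, satisfiability of such circuits reduces to $\CSP(\Cub_3)$ with the same number of variables and with polynomial-time oracles.
\end{remark}

\begin{remark}
A matrix which is not minimal cannot be judged by its minimal restrictions alone. For example, let
$$M=\{\{1\},\{2\},\{1,2\},\{3\},\{4\},\{3,4,5\}\}.$$
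Its fifth row is pendant and $M-\{5\}=\Edg_4$, so $\CSP(M)$ has an improved algorithm by Theorems~\ref{theorem pendant} and~\ref{theorem edge}. Its only minimal restriction, to the first four rows, has two disjoint pairs as columns, and has no improved algorithm by Theorem~\ref{theorem minimal}.
\end{remark}

Finally, let $M$ be a minimal matrix whose time complexity is left undecided by Theorems~\ref{theorem edge} and~\ref{theorem minimal}. Then $M$ is contained in a star matrix and has $j\geqslant2$ columns which are pairs. Deleting its pendant rows gives $\Sta_{j+1}$. By Theorem~\ref{theorem pendant}, the only remaining question for minimal matrices in the oracle model is therefore whether $\CSP(\Sta_k)$ has an improved algorithm for $k\geqslant3$. Theorem~\ref{theorem minimal} shows that a negative answer cannot be obtained by counting queries.

\begin{thebibliography}{99}

\bibitem{BIMMVW} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard, Varieties with few subalgebras of powers, \emph{Trans. Amer. Math. Soc.} 362 (2010), 1445--1473.

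\bibitem{ER} P.~Erd\H{o}s and R.~Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{HJ} M.~Hoefnagel and P.-A.~Jacqmin, When a matrix condition implies the Mal'tsev property, arXiv preprint (2022).

\bibitem{HS} E.~Horowitz and S.~Sahni, Computing partitions with applications to the knapsack problem, \emph{J. ACM} 21 (1974), 277--292.

\bibitem{IMMVW} P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard, Tractability and learnability arising from algebras with few subpowers, \emph{SIAM J. Comput.} 39 (2010), 3023--3037.

\bibitem{IP} R.~Impagliazzo and R.~Paturi, On the complexity of $k$-SAT, \emph{J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{Janelidze} Z.~Janelidze, Closedness properties of internal relations I: A unified approach to Mal'tsev, unital and subtractive categories, \emph{Theory Appl. Categ.} 16 (2006), 236--261.

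\bibitem{LW} V.~Lagerkvist and M.~Wahlstr\"om, The (coarse) fine-grained structure of NP-hard SAT and CSP problems, \emph{ACM Trans. Comput. Theory} 14 (2022). Preprint version: Which NP-hard SAT and CSP problems admit exponentially improved algorithms?, arXiv:1801.09488.

\bibitem{Oprsal} J.~Opr\v{s}al, Taylor's modularity conjecture and related problems for idempotent varieties, \emph{Order} 35 (2018), 433--460.

\bibitem{PPZ} R.~Paturi, P.~Pudl\'ak and F.~Zane, Satisfiability coding lemma, \emph{Chicago J. Theoret. Comput. Sci.} (1999), Article~11.

\end{thebibliography}

\end{document}
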